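\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bX}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\K}{\mathcal{K}}
\newcommand{\gr}[1]{\mathsf{#1}}
\newcommand{\GrGp}{\mathbf{GrGp}}\newcommand{\Core}{\mathbf{Core}}
\newcommand{\wtimes}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\core}{core}
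\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{The existence of pullbacks\\ in categories of unpointed graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil proved that pointed graphs of groups have pullbacks, that unpointed ones need not, and that acylindricity of the target suffices for immersions of core graphs of groups. We give a necessary and sufficient condition for two arbitrary morphisms of unpointed graphs of groups to have a pullback, and we identify the pullback as a union of components of their $\bA$-product. The same is done for immersions of core graphs of groups. In both categories we then determine the targets over which all pullbacks exist. In the core category, these are exactly the graphs of groups in which every hyperbolic element has cyclic centraliser. Finally, the existence of a pullback is decidable in polynomial time for finite graphs of finite groups, and is undecidable over a fixed finite graph of finitely generated free abelian groups.
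\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Stallings \cite{sta83} represented subgroups of a free group by immersions of graphs, and their intersections by pullbacks. His construction is useful both with and without basepoints. The component of the basepoint computes a single intersection $H\cap K$, while the whole pullback accounts for all the non-trivial intersections of $H$ with conjugates of $K$.

Bass--Serre theory \cite{ser80,bas93} provides a similar language for groups acting on trees with non-trivial stabilisers. Foldings were developed in this setting by several authors, see for instance \cite{kwm05}, and Ivanov \cite{iva99} used a form of pullback to study intersections in free products. A general theory of pullbacks is due to Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil \cite{dllrw}, who applied it to the finitely generated intersection property in \cite{dllrw2}. Their notion of morphism has since been interpreted in $2$-categorical terms by Tang \cite{tang}.

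\medskip

To two morphisms $\bB\to\bA$ and $\bC\to\bA$, the authors of \cite{dllrw} attach a graph of groups $\bB\wtimes_\bA\bC$, the \emph{$\bA$-product}. They prove that its pointed version is always a pullback \cite[Theorem A]{dllrw}. Without basepoints their answer is partial. In the category $\GrGp$ of all graphs of groups a pullback may fail to exist, and if it exists then it is some subgraph of groups of the $\bA$-product \cite[Theorem B]{dllrw}. In the category $\Core$ of core graphs of groups with immersions, pullbacks exist when $\bA$ is acylindrical \cite[Theorem E]{dllrw}. More generally, they exist when no hyperbolic element coming from $\bC$ commutes with a non-trivial elliptic element \cite[Corollary 4.5]{dllrw}. We know of no stronger results on this question.

\medskip

In this paper we solve the existence problem in both unpointed categories.
\begin{itemize}
\item We characterise the pairs of morphisms that have a pullback, with no assumption on the graphs or the groups (Theorem~\ref{A}).
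\item We characterise the targets over which every pair has a pullback (Theorems~\ref{B} and~\ref{C}), and we study the same question when one morphism is fixed (Theorems~\ref{B} and~\ref{D}).
\item We show that the criterion is efficient for finite groups, and that no effective criterion exists for free abelian groups (Theorem~\ref{E}).
\end{itemize}

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the two categories, their description by actions on trees, and the $\bA$-product.

In Section~\ref{sec:criterion} we prove the general criterion. It rests on the observation that $\bB\wtimes_\bA\bC$ always immerses in a graph of groups $\bQ$ whose groups are direct products of those of $\bB$ and $\bC$, even when the given morphisms are not immersions. Each component of the $\bA$-product (of its core, if we work in $\Core$) is therefore described, up to translation, by a subgroup $N$ together with an $N$-invariant subtree $W$ of a Bass--Serre tree of $\bQ$. We call such a pair $\xi=(N,W)$ a \emph{sheet}. We write $Z(\xi)$ for the group of elements that centralise $N$ and fix $W$ pointwise. Two sheets may \emph{meet}, in which case they have an intersection $\xi\wedge\xi'$ (Definition~\ref{def:sheet}).

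\begin{maintheorem}[Theorem~\ref{thm:criterion}]\label{A}
Two arrows of $\GrGp$, or of $\Core$, with the same target have a pullback if and only if the following conditions hold.
\begin{enumerate}[(S1)]
\item Every sheet is contained in a maximal sheet.
\item Two maximal sheets that meet are translates of each other.
\item If a maximal sheet $\xi=(N,W)$ meets $g\xi$, then $gN$ contains an element of $Z(\xi\wedge g\xi)$.
\end{enumerate}
The pullback is then a union of components of the $\bA$-product (of its core, in $\Core$), one for each orbit of maximal sheets.
\end{maintheorem}

We say that an arrow \emph{has all pullbacks} if it has a pullback with every arrow with the same target. Section~\ref{sec:grgp} shows that in $\GrGp$ this happens only for the obvious reason.

\begin{maintheorem}[Theorem~\ref{thm:cartesian} and Corollary~\ref{cor:base}]\label{B}
If $\bC$ has no isolated vertex, then a morphism $\bC\to\bA$ has all pullbacks in $\GrGp$ if and only if it is an isomorphism on every vertex group and every edge group. If $\bA$ is connected and has an edge, then all pullbacks over $\bA$ exist in $\GrGp$ if and only if all the groups of $\bA$ are trivial.
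\end{maintheorem}

Corollary~\ref{cor:base} also treats targets without edges. In Section~\ref{sec:core} we turn to $\Core$, and we obtain the optimal form of \cite[Theorem E]{dllrw}.

\begin{maintheorem}[Theorem~\ref{thm:base}]\label{C}
Let $\bA$ be a connected core graph of groups. All pullbacks over $\bA$ exist in $\Core$ if and only if every hyperbolic element of $\pi_1(\bA)$ has cyclic centraliser.
\end{maintheorem}

Sufficiency follows from \cite[Corollary 4.5]{dllrw}; the new part is necessity. For finite graphs with finite edge groups the condition is equivalent to acylindricity (Corollary~\ref{cor:classes}). For a single immersion, the hypothesis of \cite[Corollary 4.5]{dllrw} can be weakened.

\begin{maintheorem}[Theorem~\ref{thm:along} and Example~\ref{ex:monster}]\label{D}
Let $\bC\to\bA$ be an immersion of connected core graphs of groups, representing a subgroup $K\leqslant\pi_1(\bA)$. It has all pullbacks in $\Core$ if $K$ contains every elliptic element that commutes with a hyperbolic element of $K$. The converse holds if the edge groups of $\bA$ are virtually soluble, or if those of $\bC$ are separable in those of $\bA$. It is false in general.
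\end{maintheorem}

Section~\ref{sec:decide} deals with algorithms.

\begin{maintheorem}[Theorems~\ref{thm:poly} and~\ref{thm:undec}]\label{E}
In both $\GrGp$ and $\Core$, the existence of a pullback is decidable in polynomial time for finite graphs of finite groups. It is undecidable for immersions of finite graphs of cyclic groups into a certain fixed finite graph of finitely generated free abelian groups.
\end{maintheorem}

\section{Graphs of groups, trees and products}\label{sec:prelim}

This section collects what we need from \cite{ser80,bas93,dllrw}. We keep close to the notation of \cite{dllrw}.

\subsection{Morphisms and their equivalence}

Graphs are understood in the sense of Serre. A graph may be empty, but a connected graph is non-empty. We write $x^g=g^{-1}xg$. A graph of groups $\bA$ has an underlying graph $\gr A$, vertex groups $A_u$, edge groups $A_e=A_{e^{-1}}$, and monomorphisms $\alpha_e\colon A_e\to A_{o(e)}$. We put $\omega_e=\alpha_{e^{-1}}$.

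A \emph{morphism} $\mu\colon\bB\to\bA$ consists of a graph morphism, monomorphisms $\mu_v\colon B_v\to A_{\mu(v)}$ and $\mu_f=\mu_{f^{-1}}\colon B_f\to A_{\mu(f)}$, and a \emph{twisting element} $f_\alpha=f^\mu_\alpha\in A_{\mu(o(f))}$ for each edge $f$, such that
\[
\alpha_{\mu(f)}(\mu_f(b))=\mu_{o(f)}(\alpha_f(b))^{f_\alpha}\qquad(b\in B_f).
\]
We put $f_\omega=(f^{-1})_\alpha$. In a composite $\mu\sigma$, an edge $h$ with $\sigma(h)=f$ has twisting element $\mu_{o(f)}(h^\sigma_\alpha)f^\mu_\alpha$.

Any family of \emph{parameters} $a_v\in A_{\mu(v)}$ and $a_f=a_{f^{-1}}\in A_{\mu(f)}$ turns $\mu$ into a morphism $\nu$ with the same graph morphism, given by
\begin{equation}\label{eq:param}
\nu_v(b)=\mu_v(b)^{a_v},\qquad \nu_f(b)=\mu_f(b)^{a_f},\qquad f^\nu_\alpha=a_{o(f)}^{-1}\,f^\mu_\alpha\,\alpha_{\mu(f)}(a_f).
\end{equation}
We then write $\mu\approx\nu$. The category $\GrGp$ has graphs of groups as objects and $\approx$-classes of morphisms as \emph{arrows}.

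The morphism $\mu$ is an \emph{immersion} if, whenever $f$ and $f'$ have the same origin $v$ and the same image $e$,
\begin{itemize}
\item[(I1)] $f'_\alpha\in\mu_v(B_v)\,f_\alpha\,\alpha_e(A_e)$ implies $f'=f$, and
\item[(I2)] $\alpha_e(\mu_f(B_f))=\mu_v(B_v)^{f_\alpha}\cap\alpha_e(A_e)$.
\end{itemize}

\subsection{Actions on trees}

An \emph{action} $(G,T)$ is a group acting on a tree without inversions. A \emph{map} $\sigma=(\varphi,\psi)\colon(L,U)\to(G,T)$ consists of a homomorphism $\varphi$ which is injective on vertex stabilisers and a $\varphi$-equivariant graph morphism $\psi$. The group $G$ acts on such maps, by conjugating $\varphi$ and translating $\psi$. We use the following form of Bass--Serre theory without further comment.

\begin{thm}[{\cite[Sections 2 and 4]{bas93}, \cite[Appendix A]{dllrw}}]
Passing to Bass--Serre trees gives an equivalence between the full subcategory of connected objects of $\GrGp$ and the category of actions, in which an arrow to $(G,T)$ is a $G$-orbit of maps. Immersions correspond to maps with $\varphi$ and $\psi$ injective.
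\end{thm}

Call a subgroup $L\leqslant G$ \emph{essential} if it contains a hyperbolic element. The union $T_L$ of the axes of these elements is then the smallest $L$-invariant subtree. If $\bA$ corresponds to $(G,T)$, then $\core(\bA)$ is the subgraph of groups corresponding to $(G,T_G)$ when $G$ is essential, and is empty otherwise. In general the core is taken componentwise, and $\bA$ is \emph{core} if $\bA=\core(\bA)$. Core graphs of groups and immersions form the subcategory $\Core$ of $\GrGp$. Note that an immersion from a core graph of groups lands in the core of its target.

A \emph{subaction} of $(G,T)$ is a pair $\xi=(N,W)$, where $N\leqslant G$ and $W$ is an $N$-invariant subtree. Subactions are ordered by inclusion in both coordinates. We put $g\xi=(gNg^{-1},gW)$ and
\[
Z(\xi)=\{z\in G\mid z\text{ centralises }N\text{ and fixes }W\text{ pointwise}\}.
\]
Thus $Z$ reverses inclusions. The image $\im\sigma$ of a map is a subaction, and $Z(\im\sigma)$ is the stabiliser of $\sigma$ in $G$.

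\begin{lem}\label{lem:lift}
\begin{enumerate}[(1)]
\item Let $\sigma$ be a map to $(G,T)$ and let $\xi=(N,W)$ be a subaction. The lifts of the arrow $\sigma$ through the inclusion of $\xi$ are represented by the maps $g^{-1}\sigma$ with $\im\sigma\subseteq g\xi$. Two such elements $g,g'$ give the same lift if and only if $g'\in Z(\im\sigma)\,gN$.
\item If $\tau\sigma$ is an immersion, so is $\sigma$.
\item An immersion between connected graphs of groups which has a right inverse in $\GrGp$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
A lift is an $N$-orbit of maps that land in $\xi$ and belong to the $G$-orbit of $\sigma$. For $n\in N$, we have $g'^{-1}\sigma=ng^{-1}\sigma$ exactly when $g'ng^{-1}\in Z(\im\sigma)$. This proves (1). Statement (2) holds because it holds for injective functions. In (3), the map is bijective on groups and on trees.
\end{proof}

\subsection{The $\bA$-product}\label{ssec:product}

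Let $\mu^B\colon\bB\to\bA$ and $\mu^C\colon\bC\to\bA$ be morphisms, and let $\gr Q=\gr B\times_{\gr A}\gr C$ be the pullback of the underlying graphs. Let $\bQ$ be the graph of groups on $\gr Q$ with vertex groups $B_v\times C_w$, edge groups $B_f\times C_g$, and edge maps $\alpha_f\times\alpha_g$.

A \emph{cone} is a pair of arrows $\sigma^B\colon\bX\to\bB$ and $\sigma^C\colon\bX\to\bC$ with $\mu^B\sigma^B\approx\mu^C\sigma^C$. Its two legs are the coordinates of an arrow $\sigma\colon\bX\to\bQ$. Since \eqref{eq:param} is checked coordinatewise in $\bQ$, the cone and the arrow $\sigma$ determine each other, and we identify them.

We now recall the $\bA$-product of \cite[Section 3.1]{dllrw}, phrased in terms of orbits. If $q=(v,w)$ is a vertex of $\gr Q$ over $u$, then $Q_q$ acts on the set $A_u$ by
\[
(b,c)\cdot a=\mu^B_v(b)\,a\,\mu^C_w(c)^{-1}.
\]
In the same way $Q_k$ acts on $A_e$ when $k=(f,g)$ is an edge over $e$. If $o(k)=q$, then
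\[
j_k\colon A_e\to A_u,\qquad j_k(a)=f_\alpha\,\alpha_e(a)\,g_\alpha^{-1},
\]
is injective and satisfies $j_k(y\cdot a)=\alpha_k(y)\cdot j_k(a)$ for $y\in Q_k$.

The vertices $x$ of $\bD=\bB\wtimes_\bA\bC$ over $q$ are the orbits of $Q_q$ in $A_u$, and its edges $h$ over $k$ are the orbits of $Q_k$ in $A_e$. Choose representatives $d_x$ and $d_h=d_{h^{-1}}$, and let $D_x$ and $D_h$ be their stabilisers. The origin of $h$ is the orbit $x$ of $j_k(d_h)$. Choose $h^\rho_\alpha\in Q_q$ with $d_x=h^\rho_\alpha\cdot j_k(d_h)$, and put $\alpha_h(y)=h^\rho_\alpha\,\alpha_k(y)\,(h^\rho_\alpha)^{-1}$. The inclusions of the stabilisers, with the twisting elements $h^\rho_\alpha$, form a morphism $\rho=(\rho^B,\rho^C)\colon\bD\to\bQ$.

\begin{lem}\label{lem:product}
\begin{enumerate}[(1)]
\item The morphism $\rho$ is an immersion.
\item An arrow $\bX\to\bQ$ is a cone if and only if it factors through $\rho$.
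\item If $\mu^B$ and $\mu^C$ are immersions, so are $\rho^B$ and $\rho^C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $h,h'$ be edges over $k$ with origin $x$, and suppose that $(h')^\rho_\alpha=d\,h^\rho_\alpha\,\alpha_k(y)$ with $d\in D_x$ and $y\in Q_k$. Applying the inverse of this element to $d_x$ gives $j_k(d_{h'})=j_k(y^{-1}\cdot d_h)$, so $h'=h$. Next, the conjugate of $D_x$ by $h^\rho_\alpha$ is the stabiliser of $j_k(d_h)$. As $j_k$ is injective, this stabiliser meets $\alpha_k(Q_k)$ in $\alpha_k(D_h)$.

(2) This is contained in \cite[Lemma 3.7 and Proposition 3.9]{dllrw}; we include the short argument. By \eqref{eq:param}, elements $a_y,a_h$ are parameters for $\mu^B\sigma^B\approx\mu^C\sigma^C$ if and only if
\begin{equation}\label{eq:cone}
\sigma_y(X_y)\text{ fixes }a_y,\qquad\sigma_h(X_h)\text{ fixes }a_h,\qquad a_{o(h)}=h^\sigma_\alpha\cdot j_{\sigma(h)}(a_h).
\end{equation}
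The elements $d_x,d_h$ thus show that $\rho$ is a cone, and so is every arrow that factors through it.

Conversely, suppose that \eqref{eq:cone} holds. If we modify $\sigma$ by parameters $b_y,b_h$, then \eqref{eq:cone} holds for the new morphism and the elements $b_y^{-1}\cdot a_y$, $b_h^{-1}\cdot a_h$. So we may assume that $a_y=d_{\tau(y)}$ and $a_h=d_{\tau(h)}$ for some vertices $\tau(y)$ and edges $\tau(h)$ of $\bD$. Now \eqref{eq:cone} shows that $\tau$ is a graph morphism, that $\sigma_y$ and $\sigma_h$ land in $D_{\tau(y)}$ and $D_{\tau(h)}$, and that $h^\sigma_\alpha(\tau(h)^\rho_\alpha)^{-1}\in D_{\tau(o(h))}$. With these last elements as twisting elements, $\tau$ is a morphism and $\rho\tau=\sigma$.

(3) This is \cite[Lemma 3.8]{dllrw}.
\end{proof}

\section{A criterion for the existence of a pullback}\label{sec:criterion}

In this section we prove Theorem~\ref{A}, treating the two categories together.

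\paragraph{Notational convention} The letter $\K$ stands for $\GrGp$ or $\Core$. We write $\bX^\K$ for $\bX$ in the first case and for $\core(\bX)$ in the second. We fix arrows $\mu^B,\mu^C$ of $\K$ with target $\bA$ and keep the notation of Section~\ref{ssec:product}. Cones are now required to have both legs in $\K$.

\medskip

By Lemmas~\ref{lem:lift}(2) and~\ref{lem:product}, the cones are exactly the composites of $\rho$ with arrows $\bX\to\bD^\K$ of $\K$. A pullback is a cone through which every cone has a unique lift. It is enough to test this on connected cones.

\subsection{Sheets}

We begin by sharpening \cite[Theorem B]{dllrw}, whose proof supplies the retraction used below.

\begin{lem}\label{lem:components}
Let $\bE$ be a union of components of $\bD^\K$ through which every cone factors. If the pullback exists, it is isomorphic over $\bQ$ to a union of components of $\bE$.
\end{lem}

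\begin{proof}
Let $\pi\colon\bP\to\bQ$ be the pullback. There are arrows $s\colon\bP\to\bE$ and $r\colon\bE\to\bP$ over $\bQ$, and $rs\approx\id$ by uniqueness of lifts. Let $\bP_0$ be a component of $\bP$, and let $\bE_0$ be the component of $\bE$ containing $s(\bP_0)$. Then $r$ maps $\bE_0$ to $\bP_0$. This restriction is an immersion, since $\pi r\approx\rho$, and it has a right inverse. By Lemma~\ref{lem:lift}(3) it is an isomorphism. Thus $s$ maps the components of $\bP$ isomorphically onto distinct components of $\bE$.
\end{proof}

\begin{cor}\label{cor:graph}
Suppose that $\mu^B$ and $\mu^C$ have a pullback $\bP$ in $\GrGp$.
\begin{enumerate}[(1)]
\item The graph morphism $\gr P\to\gr B\times_{\gr A}\gr C$ is an isomorphism.
\item If $\mu^B$ and $\mu^C$ belong to $\Core$, then $\core(\bP)$ is their pullback in $\Core$.
\end{enumerate}
\end{cor}

\begin{proof}
Arrows from a single vertex with trivial group correspond to vertices of the target. Arrows from a segment with trivial groups correspond to edges, since the two vertex parameters absorb the two twisting elements. Testing the universal property on these two objects gives (1).

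In (2), the projections of $\bP$ are immersions by Lemmas~\ref{lem:components} and~\ref{lem:product}(3). The unique lift of a cone of $\Core$ is an immersion, so it lands in $\core(\bP)$.
\end{proof}

\begin{defn}\label{def:sheet}
For each component of $\bQ$, fix a corresponding action $(\Gamma,Y)$. By Lemma~\ref{lem:product}(1), every component of $\bD^\K$ over it determines a $\Gamma$-orbit of subactions of $(\Gamma,Y)$. These subactions are the \emph{sheets}. Let $\xi=(N,W)$ and $\xi'=(N',W')$ be sheets in the same $(\Gamma,Y)$.
\begin{itemize}
\item If $\K=\GrGp$, they \emph{meet} when $W\cap W'\neq\emptyset$, and then $\xi\wedge\xi'=(N\cap N',\,W\cap W')$.
\item If $\K=\Core$, they \emph{meet} when $N\cap N'$ is essential, and then $\xi\wedge\xi'=(N\cap N',\,Y_{N\cap N'})$.
\end{itemize}
Sheets over different components of $\bQ$ neither meet nor contain one another.
\end{defn}

Different components of $\bD^\K$ may determine the same sheets. We shall use two facts, both immediate from the definition and Lemma~\ref{lem:lift}(1). If $\xi$ and $\xi'$ meet, then the inclusion of $\xi\wedge\xi'$ is a cone. Conversely, if the image of a connected cone lies in both $\xi$ and $\xi'$, then they meet and the image lies in $\xi\wedge\xi'$.

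\subsection{The criterion}

The use of maximal sheets below may be compared with the way products are built from maximal pairs of morphisms in Puig's work on fusion systems \cite{pui06}.

\begin{thm}\label{thm:criterion}
The pullback of $\mu^B$ and $\mu^C$ exists in $\K$ if and only if the following conditions hold.
\begin{enumerate}[(S1)]
\item Every sheet is contained in a maximal sheet.
\item Two maximal sheets that meet are translates of each other.
\item If a maximal sheet $\xi=(N,W)$ meets $g\xi$, then $g\in Z(\xi\wedge g\xi)\,N$.
\end{enumerate}
In that case, choose for each orbit of maximal sheets one component of $\bD^\K$ that determines it. The union of these components is the pullback.
\end{thm}

\begin{proof}
Assume (S1)--(S3). Let $\bP$ be the union in the statement, and let the sheets $\xi_i=(N_i,W_i)$ represent its components. Let $\sigma$ be a map representing a connected cone. Its image lies in a sheet, hence in a maximal sheet, so $\sigma$ lifts to $\bP$.

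Consider two lifts, given by $\im\sigma\subseteq g\xi_i$ and $\im\sigma\subseteq g'\xi_j$. These two sheets meet, so $i=j$ by (S2). Replacing $\sigma$ by $g^{-1}\sigma$, we may assume that $g=1$. Then $\im\sigma\subseteq\xi_i\wedge g'\xi_i$, and (S3) gives
\[
g'\in Z(\xi_i\wedge g'\xi_i)\,N_i\subseteq Z(\im\sigma)\,N_i .
\]
The two lifts are equal by Lemma~\ref{lem:lift}(1). So $\bP$ is a pullback.

Conversely, let $\bP$ be a pullback. By Lemma~\ref{lem:components} we may take it to be a union of components of $\bD^\K$. Let $\mathcal M$ be the set of sheets that these components determine. Every component of $\bD^\K$ lifts to $\bP$, so every sheet is contained in a member of $\mathcal M$.

Suppose that $\xi=(N,W)$ and $\xi'$ are members of $\mathcal M$ that meet. The cone $\xi\wedge\xi'$ lifts to the component of $\xi$ and to that of $\xi'$. These components must coincide, so $\xi'$ is a translate of $\xi$. If $\xi'=g\xi$, then the lifts given by $1$ and $g$ must coincide as well, so $g\in Z(\xi\wedge g\xi)N$. Thus (S1)--(S3) hold with `member of $\mathcal M$' in place of `maximal sheet'.

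It remains to see that these two notions agree. A maximal sheet is contained in a member of $\mathcal M$, so it belongs to $\mathcal M$. Now let $\xi\in\mathcal M$ be contained in a sheet $\eta$, and choose $\xi'\in\mathcal M$ containing $\eta$. Then $\xi\wedge\xi'=\xi$, and the previous paragraph gives $\xi'=z\xi$ for some $z\in Z(\xi)$. Hence $\xi'=\xi$, and so $\eta=\xi$.
\end{proof}

\begin{exm}
Let $\bA$ be a loop with all groups equal to a cyclic group $\langle z\rangle$ and identity edge maps, so that $\pi_1(\bA)=\langle t\rangle\times\langle z\rangle$. Let $\bB$ and $\bC$ be loops with trivial groups. Then $\Gamma=\Z$ acts freely on a line $Y$.

If $z$ has infinite order and both loops represent $\langle t\rangle$, then $\bD$ has infinitely many components, all determining the sheet $(\Z,Y)$. Any one of them is the pullback. If $z$ has order $2$ and the loops represent $\langle t\rangle$ and $\langle tz\rangle$, then the only sheet is $(2\Z,Y)$. Condition (S3) fails for odd $g$, and there is no pullback in either category.
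\end{exm}

\section{Morphisms with all pullbacks in $\GrGp$}\label{sec:grgp}

We now prove Theorem~\ref{B}. Call a morphism \emph{cartesian} if it is an isomorphism on every vertex group and every edge group. Nothing is required of its graph morphism.

\begin{thm}\label{thm:cartesian}
A cartesian morphism $\mu\colon\bC\to\bA$ has all pullbacks in $\GrGp$. Conversely, if $\mu$ has all pullbacks and $\bC$ has no isolated vertex, then $\mu$ is cartesian.
\end{thm}

\begin{proof}
For a graph of groups $\bX$ and a graph morphism $\kappa\colon\gr X\to\gr C$, consider the following statement.
\begin{itemize}
\item[$(*)$] Composition with $\mu$ is a bijection from the arrows $\bX\to\bC$ over $\kappa$ to the arrows $\bX\to\bA$ over $\mu\kappa$.
\end{itemize}

Suppose that $\mu$ is cartesian. Composition with $\mu$ is then a bijection between the two sets of morphisms, and it matches their parameters bijectively. So $(*)$ always holds. Given $\bB\to\bA$, let $\bP$ be the graph $\gr B\times_{\gr A}\gr C$ with groups and edge maps copied from $\bB$. The projection $\bP\to\bB$ is cartesian, and $(*)$ completes it to a cone. Apply $(*)$ to $\mu$ and to this projection. We see that a cone from $\bX$ and an arrow $\bX\to\bP$ both amount to an arrow $\bX\to\bB$ together with a lift of its graph morphism to $\gr P$. Thus $\bP$ is a pullback.

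Now suppose that $\mu$ has all pullbacks. We claim that $(*)$ holds whenever $\bX$ has trivial groups. Let $\nu\colon\bX\to\bA$ lie over $\mu\kappa$, and let $\bP$ be the pullback of $\nu$ and $\mu$. Its groups embed in those of $\bX$, so they are trivial, and its graph is $\gr X\times_{\gr A}\gr C$ by Corollary~\ref{cor:graph}. The arrows $\sigma$ over $\kappa$ with $\mu\sigma\approx\nu$ correspond to cones $(\id,\sigma)$, hence to arrows $\bX\to\bP$ over $(\id,\kappa)$. There is exactly one such arrow, which proves the claim.

Fix an edge $g$ of $\gr C$ from $w$ to $w'$, with image $e$. Put $V=A_{\mu(w)}$ and $V'=A_{\mu(w')}$, and regard $E=A_e$ as a subgroup of each, through $\alpha_e$ and $\omega_e$ respectively. Put
\[
V_0=\mu_w(C_w)^{g_\alpha},\qquad V'_0=\mu_{w'}(C_{w'})^{g_\omega},\qquad E_0=\mu_g(C_g).
\]
Let $\bX$ be a bipartite graph with trivial groups, and let $\kappa$ send every edge from a left vertex to a right vertex to $g$. Writing twisting elements as $(g_\alpha x,\,g_\omega x')$, we identify morphisms to $\bA$ over $\mu\kappa$ with labellings of these edges by pairs $(x,x')\in V\times V'$. Parameters multiply the labels on the left by an element of $V$ or $V'$ at each vertex, and on the right by a pair $(y,y)$, $y\in E$, at each edge. Morphisms to $\bC$ over $\kappa$ and their parameters are described in the same way by $V_0$, $V'_0$ and $E_0$.

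First let $\gr X$ consist of two edges with a common left vertex and distinct right vertices. Then $(*)$ says that $E_0\backslash V_0/E_0\to E\backslash V/E$ is bijective. Together with the symmetric statement, this gives
\[
V_0\cap E=E_0=V_0'\cap E,\qquad V=EV_0E .
\]
Next let $\gr X$ have two vertices, and one edge labelled $(x,1)$ for each $x\in E$. By $(*)$ there are $a\in V$, $a'\in V'$ and $y_x\in E$ such that $axy_x\in V_0$ and $a'y_x\in V'_0$ for all $x$. Comparing with $x=1$, we find that $y_1^{-1}xy_x\in V_0\cap E$ and $y_1^{-1}y_x\in V'_0\cap E$. Hence $y_1^{-1}xy_1\in E_0$ for all $x\in E$. So $E_0=E$, and then $V=EV_0E=V_0$. Every vertex of $\gr C$ is the origin of an edge, so $\mu$ is cartesian.
\end{proof}

Isolated vertices have to be excluded, since a morphism from a single vertex with trivial group always has all pullbacks.

\begin{cor}\label{cor:base}
Let $\bA$ be a connected graph of groups.
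\begin{enumerate}[(1)]
\item If $\bA$ has an edge, then all pullbacks over $\bA$ exist in $\GrGp$ if and only if all the groups of $\bA$ are trivial.
\item If $\bA$ has no edge and its vertex group is $G$, then all pullbacks over $\bA$ exist if and only if
\begin{enumerate}[(a)]
\item $g\in C_G(L)\,\langle L,L^g\rangle$ for all $L\leqslant G$ and $g\in G$, and
\item any two subgroups of $G$ have a greatest lower bound for the preorder of inclusion up to conjugacy.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the groups are trivial, every morphism to $\bA$ is cartesian. For the converse, apply Theorem~\ref{thm:cartesian} to the inclusion of the graph $\gr A$ with trivial groups.

(2) The connected objects over $\bA$ are the subgroups of $G$. By Lemma~\ref{lem:lift}(1), the inclusion of $H$ is a monomorphism of $\GrGp$ if and only if $g\in C_G(L)H$ whenever $L,L^g\leqslant H$. So (a) says that all inclusions are monomorphisms. Suppose that all pullbacks exist. The pullback of two subgroups is connected, by Corollary~\ref{cor:graph}. For the pullback of $H$ with itself, the diagonal is a right inverse of a projection, hence an isomorphism, and this gives (a). Finally, under (a) the connected objects over $\bA$ form the preorder of (b), and a connected pullback is the same thing as a greatest lower bound.
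\end{proof}

\section{Core graphs of groups and centralisers}\label{sec:core}

Here we prove Theorems~\ref{C} and~\ref{D}. We first express the universal property in terms of fixed cosets, and then test it on abelian subgroups.

Throughout, $\bA$ is connected and core, with action $(G,T)$, and pullbacks are taken in $\Core$. The connected objects over $\bA$ are the actions $(H,T_H)$ with $H\leqslant G$ essential, and we denote them simply by $H$. Pullbacks of disconnected objects are computed component by component.

For essential $L$ we write $Z(L)=Z(L,T_L)$, and for hyperbolic $c$ we write $Z(c)=Z(\langle c\rangle)$. If an elliptic element commutes with $c$, its fixed tree is $c$-invariant and so contains the axis of $c$. Therefore $Z(L)$ is the set of all elliptic elements that centralise $L$. The centraliser $C_G(c)$ acts on the axis of $c$ by translations, with kernel $Z(c)$. It is thus cyclic if and only if $Z(c)=1$.

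\subsection{Pullbacks and fixed cosets}

If $L$ acts on a set $M$, we write $M^L$ for the set of fixed points.

\begin{lem}\label{lem:cosets}
Let $H,K\leqslant G$ be essential, and let $\Omega=G/K$. Then $H$ and $K$ have a pullback if and only if there are an $H$-set $M$ and an $H$-map $\theta\colon M\to\Omega$ such that, for every essential $L\leqslant H$, the induced map
\begin{equation}\label{eq:cosets}
(H\cap Z(L))\backslash M^L\longrightarrow Z(L)\backslash\Omega^L
\end{equation}
is bijective.
\end{lem}

\begin{proof}
Up to isomorphism, the first leg of a connected cone is the inclusion of an essential subgroup $L\leqslant H$. By Lemma~\ref{lem:lift}(1), the possible second legs are indexed by $Z(L)\backslash\Omega^L$.

An arbitrary cone $\bP$ is therefore given by essential subgroups $H_i\leqslant H$ and points $\omega_i\in\Omega^{H_i}$. Equivalently, it is given by the $H$-set $M=\bigsqcup_iH/H_i$ and the $H$-map $\theta(hH_i)=h\omega_i$. Every pair $(M,\theta)$ arises in this way once we discard the orbits with inessential stabilisers, which play no part in \eqref{eq:cosets}. By Lemma~\ref{lem:lift}(1) applied in $(H,T_H)$, the lifts to $\bP$ of the inclusion $L\leqslant H$ are indexed by $(H\cap Z(L))\backslash M^L$. Composition with the second leg of $\bP$ is the map \eqref{eq:cosets}. So the condition in the statement is the universal property of $\bP$.
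\end{proof}

The next proposition is the main step. It would not be enough to find a failure inside the abelian group $\langle c,z\rangle$, because a pullback over $G$ may have components that are not visible in that subgroup.

\begin{prop}\label{prop:cover}
Let $K\leqslant G$, let $c\in K$ be hyperbolic, and let $z\in Z(c)$. Suppose that $K$ has a pullback with every essential subgroup of $\langle c,z\rangle$. Then $z\in yKy^{-1}$ for some $y\in Z(c)$.
\end{prop}

\begin{proof}
The group $J=\langle c,z\rangle$ is abelian, and its elliptic elements are the powers of $z$. Let $\Omega=G/K$, and let $\omega_0\in\Omega$ be the trivial coset. For $m\geqslant1$ put
\[
O_m=Z(c^m)\,\omega_0\subseteq\Omega^{\langle c^m\rangle}.
\]
We have $O_1\subseteq O_m$. The set $O_m$ is $J$-invariant, since $z\in Z(c^m)$, and since $c$ normalises $Z(c^m)$ and fixes $\omega_0$.

\emph{Step 1: for every $m\geqslant1$ there is an integer $j\equiv1\pmod m$ such that $cz^j$ fixes a point of $O_m$.} Let $(M,\theta)$ be given by Lemma~\ref{lem:cosets} for $H=\langle cz,z^m\rangle$. This group contains $c^m$, and $H\cap Z(c^m)=\langle z^m\rangle$. By \eqref{eq:cosets}, the set
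\[
\{x\in M^{\langle c^m\rangle}\mid\theta(x)\in O_m\}
\]
is a single $\langle z^m\rangle$-orbit. It is also $H$-invariant. For $x$ in this set we therefore have $cz\,x=z^{km}x$ for some $k$, and $cz^{1-km}$ fixes $\theta(x)\in O_m$.

\emph{Step 2: $z$ fixes a point of $O_1$.} Now let $(M,\theta)$ be given by Lemma~\ref{lem:cosets} for $H=J$, and put
\[
M_m=\{x\in M^{\langle c^m\rangle}\mid\theta(x)\in O_m\}.
\]
Each $M_m$ is a single $\langle z\rangle$-orbit. Since $M_1\subseteq M_m$, these sets are all equal.

Given $m$, take $j$ as in Step 1. The essential subgroup $L=\langle c^m,cz^j\rangle$ fixes some $\omega\in O_m$. By surjectivity of \eqref{eq:cosets}, there is $x\in M^L$ with $\theta(x)\in Z(L)\,\omega\subseteq O_m$. Then $x\in M_m=M_1$, so $x$ is fixed by $c$ as well as by $cz^j$. Hence $z^j$ acts trivially on the $\langle z\rangle$-orbit $M_1$.

For $m=2$ we have $j\neq0$, so $M_1$ is finite, of cardinality $d$ say. For $m=d$ we get both $d\mid j$ and $j\equiv1\pmod d$, so $d=1$. Thus $z$ fixes the point $\theta(M_1)$ of $O_1$. This point has the form $yK$ with $y\in Z(c)$.
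\end{proof}

\subsection{Targets over which all pullbacks exist}

\begin{thm}\label{thm:base}
The following are equivalent.
\begin{enumerate}[(1)]
\item Any two arrows of $\Core$ with target $\bA$ have a pullback.
\item Any two essential abelian subgroups of $G$ with at most two generators have a pullback.
\item Every hyperbolic element of $G$ has cyclic centraliser.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $c$ be hyperbolic. By Proposition~\ref{prop:cover} with $K=\langle c\rangle$, each $z\in Z(c)$ is conjugate to a power of $c$. As $z$ is elliptic, it is trivial. This gives (3). If (3) holds, then $Z(L)=1$ for all essential $L$, and Lemma~\ref{lem:cosets} applies with $M=\Omega$.
\end{proof}

Recall that $\bA$ is \emph{acylindrical} if there is a bound on the length of the segments of $T$ fixed pointwise by a non-trivial element.

\begin{cor}\label{cor:classes}
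\begin{enumerate}[(1)]
\item If $G$ is torsion-free, then all pullbacks over $\bA$ exist if and only if every subgroup of $G$ isomorphic to $\Z^2$ fixes a vertex.
\item If $\gr A$ and the edge groups of $\bA$ are finite, then all pullbacks over $\bA$ exist if and only if $\bA$ is acylindrical.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $1\neq z\in Z(c)$, then $\langle c,z\rangle\cong\Z^2$ fixes no vertex. Conversely, a copy of $\Z^2$ that fixes no vertex contains a hyperbolic element, whose centraliser is not cyclic.

(2) Acylindricity forces $Z(c)=1$. For the converse, note that $G$ has finitely many orbits on the pairs $(\varepsilon,z)$ where $\varepsilon$ is an edge of $T$ and $z\in G_\varepsilon$. If $z\neq1$ fixes a sufficiently long geodesic $\varepsilon_0,\dots,\varepsilon_n$, then some $c\in G$ sends $(\varepsilon_i,z)$ to $(\varepsilon_j,z)$ with $i<j$. This element moves an edge forwards along a geodesic, so it is hyperbolic, and it commutes with $z$.
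\end{proof}

\subsection{Immersions with all pullbacks}

\begin{thm}\label{thm:along}
Let $\mu\colon\bC\to\bA$ be the immersion corresponding to an essential subgroup $K$. If $Z(c)\leqslant K$ for every hyperbolic $c\in K$, then $\mu$ has all pullbacks in $\Core$. The converse holds provided that, for each edge $f$ of $\gr C$, either $A_{\mu(f)}$ is virtually soluble or $\mu_f(C_f)$ is separable in $A_{\mu(f)}$.
\end{thm}

\begin{proof}
Assume the condition on $K$. If an essential subgroup $L$ fixes $gK\in\Omega=G/K$, and $c\in L$ is hyperbolic, then $Z(L)\leqslant Z(c)\leqslant gKg^{-1}$. So $Z(L)$ acts trivially on $\Omega^L$, and Lemma~\ref{lem:cosets} applies to every $H$ with $M=\Omega$.

For the converse we use the following fact, which goes back to Wiegold \cite{wie76}: if a virtually soluble group acts transitively on at least two points, then some element has no fixed point. Indeed, this property is clear for abelian groups, and it is Jordan's theorem for finite groups. It passes to extensions, because either the normal subgroup is transitive, or the quotient acts transitively on a set of at least two orbits.

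Suppose that $\mu$ has all pullbacks, and let $c\in K$ be hyperbolic. By Proposition~\ref{prop:cover}, every element of $Z(c)$ has a fixed point in $Z(c)/(Z(c)\cap K)$. Let $\varepsilon$ be an edge of the axis of $c$. Then $Z(c)\leqslant G_\varepsilon$, and the inclusion $K_\varepsilon\leqslant G_\varepsilon$ is a copy of $\mu_f(C_f)\leqslant A_{\mu(f)}$ for some $f$. If $G_\varepsilon$ is virtually soluble, the fact above gives $Z(c)\leqslant K$.

Suppose instead that $K_\varepsilon$ is separable in $G_\varepsilon$, and that some $z\in Z(c)$ lies outside $K$. Choose a finite-index subgroup $S\leqslant G_\varepsilon$ which contains $K_\varepsilon$ but not $z$. The finite set $Z(c)/(Z(c)\cap S)$ has at least two points, and each element of $Z(c)$ fixes one of them. This contradicts Jordan's theorem.
\end{proof}

The converse therefore holds when the edge groups of $\bA$ are finite or abelian. By M.~Hall's theorem \cite{hal49}, it also holds when the edge groups of $\bA$ and $\bC$ are finitely generated and free. Some hypothesis is needed, as the next example shows. Without one, the only characterisation we have is Lemma~\ref{lem:cosets} applied to every $H$.

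\begin{exm}\label{ex:monster}
There is a finitely generated non-abelian simple group $N$ whose maximal subgroups are cyclic, malnormal and pairwise conjugate; see \cite[Corollary 4.10 and its proof]{mow21}. Let $N_0$ be a maximal subgroup. Every non-trivial proper subgroup of $N$ fixes exactly one point of $N/N_0$.

Let $G=\Z\times N$ act on a line through its first factor, and let $K=\Z\times N_0$, so that $\Omega=N/N_0$. For a generator $c$ of $\Z$, the group $Z(c)=N$ is not contained in $K$. We show that $K$ nevertheless has a pullback with every essential subgroup $H$.

If $H$ projects onto $N$, then it contains $[H,H]=N$. So $Z(L)\leqslant H$ for all essential $L$, and we take $M=\Omega$. Otherwise $H$ fixes a point of $\Omega$, and we let $M$ consist of this point. If $L\leqslant H$ projects trivially to $N$, then $Z(L)=N$ is transitive on $\Omega$. If not, then $\Omega^L$ is a single point. In both cases \eqref{eq:cosets} is a bijection between singletons.
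\end{exm}

\section{Deciding the existence of pullbacks}\label{sec:decide}

We finish with the two halves of Theorem~\ref{E}. As before, $\K$ is either category.

\subsection{Finite graphs of finite groups}

\begin{thm}\label{thm:poly}
There is a polynomial-time algorithm which, given two arrows of $\K$ with the same target between finite graphs of finite groups, decides whether they have a pullback and constructs it if they do. Here groups are given by their multiplication tables.
\end{thm}

\begin{proof}
Three operations take polynomial time. Products are computed directly from Section~\ref{ssec:product}. The core is computed by repeatedly deleting a vertex of valence one whose edge map is surjective, together with its edge, and then deleting isolated vertices. To test whether two morphisms from a connected graph of groups are equivalent, we try every value of the parameter at one vertex. By the last equation of \eqref{eq:param}, that value determines all the other parameters.

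Let $\bD_i$ and $\bD_j$ be components of $\bD^\K$. There is an arrow $\sigma\colon\bD_i\to\bD_j$ over $\bQ$ if and only if some component of $\bD_i\wtimes_\bQ\bD_j$ projects isomorphically onto $\bD_i$. Indeed, given $\sigma$, the cone $(\id,\sigma)$ factors through a component, whose projection to $\bD_i$ is an immersion with a right inverse. The other implication is clear. So the existence of $\sigma$ can be tested in polynomial time.

Start from $\bD^\K$. As long as some component maps over $\bQ$ to a different remaining component, delete it. Every cone factors through the result $\bP$. By Lemma~\ref{lem:components}, a pullback must be a union of components of $\bP$. It must then be all of $\bP$, since any other component would map to it.

It remains to test whether lifts to $\bP$ are unique. By Lemma~\ref{lem:product}, a pair of arrows $\bX\to\bP$ of $\K$ gives the same arrow to $\bQ$ if and only if it factors through $(\bP\wtimes_\bQ\bP)^\K$. So $\bP$ is a pullback if and only if the two projections $(\bP\wtimes_\bQ\bP)^\K\to\bP$ are equivalent.
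\end{proof}

\subsection{Finite graphs of free abelian groups}

We encode a word problem as an orbit problem for integer matrices. The idea comes from Mihailova's construction \cite{mih58}, which was used in a similar way by Bogopolski, Martino and Ventura \cite{bmv10}.

Let $F=\langle s_1,s_2\rangle\leqslant\mathrm{SL}_2(\Z)$ be free of rank two. Let $R$ be the normal closure in $F$ of a finite set of relators such that $F/R$ has unsolvable word problem \cite[Theorems IV.3.1 and IV.7.2]{ls}. Let $\Lambda\cong\Z^4$ be the additive group of $2\times2$ integer matrices, with identity matrix $I$. Let $\tau_1,\dots,\tau_m$ be the automorphisms of $\Lambda$ given by conjugation by $s_1$ and $s_2$ and by left multiplication by the relators, and let $\Theta$ be the group they generate. Then:
\begin{itemize}
\item the $\Theta$-orbit of $I$ is $R$;
\item the sets $nF$, for $n\in\Z$, are $\Theta$-invariant and pairwise disjoint (compare determinants, and use $-I\notin F$).
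\end{itemize}

Let $\bA$ have one vertex, with group $V=\Z\oplus\Lambda$, and the following loops.
\begin{itemize}
\item Loops $t_1,\dots,t_m$ and $s_1,s_2$, with edge group $V$ and $\alpha=\id$. The map $\omega$ is the identity on $\Z$. On $\Lambda$ it is $\tau_j$ for the loop $t_j$, and right multiplication by $s_i$ for the loop $s_i$.
\item Loops $r_0$ and $r_1$, with edge group $\Z$. Both edge maps of $r_\epsilon$ send $n$ to $(\epsilon n,nI)$.
\end{itemize}
Let $\bA_0\subseteq\bA$ have the same graph, with trivial groups on $r_0$ and $r_1$, and the group $\Z\oplus0$ everywhere else.

For a reduced word $w$ in $s_1,s_2$ of length $\ell\geqslant1$, take a path $v_0,\dots,v_\ell$ labelled by $w$. Attach loops $t_1,\dots,t_m,r_0$ at $v_0$ and a loop $r_1$ at $v_\ell$. Copying the groups of $\bA_0$ gives a core graph of cyclic groups $\bB_w$ and a cartesian morphism $\lambda\colon\bB_w\to\bA_0$. Let $\mu_w\colon\bB_w\to\bA$ be its composite with the inclusion. All twisting elements are zero. The morphism $\mu_w$ is an immersion, since its graph morphism is locally injective and the images of the edge groups of $r_0,r_1$ meet $\Z\oplus0$ trivially.

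\begin{thm}\label{thm:undec}
The pullback of $\mu_w$ with itself exists in $\K$ if and only if $w\notin R$. In particular, no algorithm decides whether it exists.
\end{thm}

\begin{proof}
Let $\sigma,\sigma'\colon\bX\to\bB_w$ be morphisms whose composites with $\mu_w$ agree on the graph and on the groups. In additive notation, $(a_y,a_h)$ are parameters for $\mu_w\sigma\approx\mu_w\sigma'$ exactly when
\begin{equation}\label{eq:additive}
a_{o(h)}-\alpha_e(a_h)=h^\sigma_\alpha-h^{\sigma'}_\alpha
\end{equation}
for every edge $h$, where $e$ is the image of $h$ in $\gr A$. The right-hand side lies in $\Z\oplus0$.

\emph{Case $w\notin R$.} Let $\bX$ be connected and let $\mu_w\sigma\approx\mu_w\sigma'$. The two composites agree on the groups, as these are abelian. Write the vertex parameters as $a_y=(k_y,x_y)$. If $\sigma(y)=v_i$, put $p_y=x_yw_i^{-1}\in\Lambda$, where $w_i$ is the prefix of $w$ of length $i$. By \eqref{eq:additive}, the matrix $p_y$ changes by $\tau_j$ along an edge over $t_j$, and is unchanged along edges over the other loops. So all the $p_y$ lie in one $\Theta$-orbit.

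At the ends of an edge $h$ over $r_0$ we have $p_y=a_hI$, and at the ends of an edge $h$ over $r_1$ we have $p_y=a_hw^{-1}$. Since the sets $nF$ are invariant and disjoint, the integer $a_h$ is the same for all these edges. If it is non-zero, then $r_0$ and $r_1$ cannot both occur, because $w^{-1}\notin R$. In all cases there is an integer $k$ such that $\epsilon a_h=k$ for every $\epsilon\in\{0,1\}$ and every edge $h$ over $r_\epsilon$.

Put $b_y=k_y-k$. Put $b_h=0$ if $h$ lies over $r_0^{\pm1}$ or $r_1^{\pm1}$, and otherwise let $b_h$ be the first coordinate of $a_h$ minus $k$. The first coordinate of \eqref{eq:additive} shows that these are parameters for $\lambda\sigma\approx\lambda\sigma'$. So the pairs $(\mu_w,\mu_w)$ and $(\lambda,\lambda)$ have the same cones. The pullback exists in $\GrGp$ by Theorem~\ref{thm:cartesian}, and in $\Core$ by Corollary~\ref{cor:graph}(2).

\emph{Case $w\in R$.} Choose a reduced word $t$ in the $t_j$ such that the corresponding automorphisms, applied in order, take $I$ to $w^{-1}$. Let $\bX$ have trivial groups and consist of a path labelled $tw$, with a loop $r_0$ at its start and a loop $r_1$ at its end. Let $\sigma\colon\bX\to\bB_w$ be the label-preserving immersion with zero twisting elements. Let $\sigma'$ be obtained from $\sigma$ by changing both twisting elements of the loop $r_1$ to $1$.

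Transporting $(0,I)$ along the path brings it back to $(0,I)$. The transported elements, with the parameter $1$ on both loops, satisfy \eqref{eq:additive}. So $(\sigma,\sigma')$ is a cone in $\K$. However, $\sigma\not\approx\sigma'$: vertex parameters in $\bB_w$ would be constant along the path, equal to $0$ at its start and to $-1$ at its end.

Suppose that a pullback $\bP$ exists. Its projections are immersions, by Lemmas~\ref{lem:components} and~\ref{lem:product}(3). By Lemma~\ref{lem:lift}(3), the diagonal maps $\bB_w$ isomorphically onto a component $\bP_0$, so the two projections are equivalent on $\bP_0$. The morphisms $\sigma$ and $\sigma'$ agree on the loop $r_0$. By uniqueness of lifts, the lift of $(\sigma,\sigma')$ sends that loop into $\bP_0$, and hence sends all of $\bX$ into $\bP_0$. Therefore $\sigma\approx\sigma'$, a contradiction.
\end{proof}

\end{document}
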